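\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem*{maintheorem*}{Main Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}

\title{Stability thresholds of smooth del Pezzo surfaces at every level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the invariant $\delta_m$ of every smooth del Pezzo surface, for every $m\geq1$ and in every characteristic. In degree at least $3$ we also determine it for every polarisation.
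\end{abstract}

\maketitle

Throughout, the ground field is algebraically closed, of arbitrary characteristic.

\section{Introduction}

Fujita and Odaka \cite{FO18} introduced the following invariants in order to test K-stability by means of singularities of divisors.

\begin{definition}
Let $L$ be an ample divisor on a smooth projective variety $X$. If $s_1,\ldots,s_N$ is a basis of $H^0(X,mL)\ne0$, the $\mathbb{Q}$-divisor $\frac{1}{mN}\sum\operatorname{div}(s_i)$ is of \emph{$m$-basis type}. The infimum of the log canonical thresholds of these divisors is denoted by $\delta_m(X,L)$, and $\delta(X,L)=\limsup_m\delta_m(X,L)$. We omit $L$ when $L=-K_X$.
\end{definition}

A complex Fano manifold is K-semistable exactly when $\delta\geq 1$, and uniformly K-stable exactly when $\delta>1$ (\cite{FO18}, \cite{BJ20}). Park and Won applied the invariant to surfaces.

\begin{theorem}[\cite{PW18}]\label{theorem:PW}
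Let $S$ be a smooth del Pezzo surface of degree $d$ in characteristic~$0$. Then $\delta(S)\geq\frac{15}{14}$ for $d\leq5$; $\delta(S)=1$ for $\PP^2$, $\PP^1\times\PP^1$ and $d=6$; and $\delta(S)<1$ for $\FF_1$ and $d=7$.
\end{theorem}

Cheltsov and Zhang \cite{CZ19} improved the bound for cubic surfaces. The exact values were then found by Abban and Zhuang for cubic surfaces, and by Araujo et al.\ in general.

\begin{theorem}[{\cite[Appendix~A]{AZ22}, \cite[\S2]{ACC23}}]\label{theorem:known}
In characteristic $0$, the value of $\delta(S)$ is $\frac67$ for $\FF_1$, $\frac{21}{25}$ for $d=7$, $\frac{15}{13}$ for $d=5$, $\frac43$ for $d=4$, $\frac32$ or $\frac{27}{17}$ for $d=3$, $\frac95$ or $\frac{15}{8}$ for $d=2$, and $\frac{15}{7}$ or $\frac{12}{5}$ for $d=1$.
\end{theorem}

Local and singular versions are studied in \cite{E23} and \cite{D23}. All these results concern the limit $m\to\infty$ for the anticanonical class.

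Each $\delta_m$ has a meaning of its own. By Rubinstein, Tian and Zhang \cite{RTZ21}, it is the coercivity threshold of a quantized Ding functional, and it governs the existence of balanced metrics of level $m$. Its exact value is known for $\PP^2$ (\cite{PW18}) and more generally for complex toric varieties (\cite{RTZ21}, \cite{JR24}). For other varieties there are estimates of the rate of convergence (\cite{JRT24}, \cite{P25}). To our knowledge, the sequence $\delta_m$ has not been computed for any non-toric smooth del Pezzo surface. We compute it for all of them.

\begin{maintheorem*}
Let $S$ be a smooth del Pezzo surface of degree $d$ and let $m\geq1$. Put $\epsilon=0$ for even $m$ and $\epsilon=1$ for odd $m$.
\begin{itemize}
\item For $d\leq5$, the number $\delta_m(S)$ is given by the following table.
\end{itemize}
\[
\renewcommand{\arraystretch}{2.2}
\begin{array}{c|l|c|c}
d&&\delta_m(S)&\delta(S)\\ \hline
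1&|-K_S|\text{ has a cuspidal member}&\dfrac{15(m^2+m+2)}{7m^2+3m+26}&\dfrac{15}{7}\\
1&\text{otherwise}&\dfrac{24m(m^2+m+2)}{10m^3+3m^2+38m-3\epsilon}&\dfrac{12}{5}\\
2&|-K_S|\text{ has a tacnodal member}&\dfrac{9(m^2+m+1)}{5m^2+3m+7}&\dfrac95\\
2&\text{otherwise}&\dfrac{30(m^2+m+1)}{16m^2+9m+23}&\dfrac{15}{8}\\
3&S\text{ has an Eckardt point}&\dfrac{2(3m^2+3m+2)}{4m^2+3m+3}&\dfrac32\\
3&\text{otherwise}&\dfrac{9(3m^2+3m+2)}{17m^2+12m+13}&\dfrac{27}{17}\\
4&&\dfrac{4(2m^2+2m+1)}{6m^2+5m+3}&\dfrac43\\
5&&\dfrac{3(5m^2+5m+2)}{13m^2+12m+5}&\dfrac{15}{13}
\end{array}
\]
\begin{itemize}
\item For $\PP^2$, $\PP^1\times\PP^1$ and $d=6$, we have $\delta_m(S)=1$.
\item We have $\delta_m(\FF_1)=\frac{6m+3}{7m+4}$, and $\delta_m(S)=\frac{21m^2+21m+6}{25m^2+27m+8}$ for $d=7$.
\end{itemize}
\end{maintheorem*}

The first statement is the essential one. The other two concern toric surfaces and are new only in positive characteristic. Letting $m\to\infty$ recovers Theorem~\ref{theorem:known} and extends it to all characteristics. The table also gives a form of Theorem~\ref{theorem:PW} that holds at every level.

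\begin{corollary}
If $d\leq5$, then $\delta_m(S)>\frac{15}{13}$ for all $m\geq1$, and this constant is optimal.
\end{corollary}

By \cite[Theorem~2.3]{RTZ21}, a complex del Pezzo surface of degree at most $5$ therefore has an anticanonically balanced metric at every level $m$ for which $-mK_S$ is very ample.

For $d\geq3$ we deduce Main Theorem from a result on arbitrary polarisations. For a valuation $v$, let $W_L(v)$ be the maximum of $\sum v(s_i)$ over all bases of $H^0(S,L)$. For a prime divisor $E$ over $S$ with log discrepancy $A(E)$, write $W_L(E)=W_L(\ord_E)$. Then
\begin{equation}\label{eq:c}
\delta_m(S,L)=\frac{m\,h^0(S,mL)}{c(mL)},\qquad\text{where}\quad c(L)=\sup_E\frac{W_L(E)}{A(E)}.
\end{equation}

A \emph{line} is a $(-1)$-curve, and a \emph{vertex} is a point lying on at least two lines. We write $E_p$ for the exceptional curve of the blow-up of $p$. If $x,y$ are local coordinates at $p$, $\Gamma=\{y=0\}$ and $t\geq1$ is rational, then $v_{\Gamma,p,t}$ denotes the monomial valuation with weights $1$ on $x$ and $t$ on $y$. On each line $\ell$ of a cubic surface we fix a ramification point $p_\ell$ of the double cover $\ell\to\PP^1$ given by $|-K_S-\ell|$.

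\begin{theorem}\label{theorem:polarised}
Let $L$ be an ample divisor on a smooth del Pezzo surface of degree $d\geq3$.
\begin{itemize}
\item If $d\geq8$, then $c(L)$ is the maximum of $W_L(Z)$ over the torus-invariant curves $Z$.
\item If $5\leq d\leq7$, then $c(L)$ is the maximum of $W_L(\ell)$ over the lines $\ell$.
\item If $d=4$, then $c(L)$ is the maximum of $W_L(\ell)$ and $\frac12W_L(E_p)$ over the $16$ lines $\ell$ and the $40$ vertices $p$.
\item If $d=3$, then
\[c(L)=\max_{(\ell,p)}\ \sup_{t\geq1}\frac{W_L(v_{\ell,p,t})}{1+t},\]
where $\ell$ is one of the $27$ lines and $p\in\ell$ is a vertex or the point $p_\ell$.
\end{itemize}
\end{theorem}

For $4\leq d\leq7$, Corollary~\ref{corollary:explicit} turns this into an explicit formula in the intersection numbers of $L$. For $d=3$ a maximisation in one variable remains, and the function to be maximised depends only on data in the Picard lattice (Remark~\ref{remark:cubic}). In degrees $1$ and $2$ we treat only multiples of $-K_S$.

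The reduction to monomial valuations goes back to Varchenko \cite{V76} and underlies the Newton polygon argument of \cite{PW18}. Filtering sections along curves, with bases adapted to two filtrations, is the method of \cite{AZ22}; we use it at a fixed level. The valuations that attain the values in the table are those that compute the limits in \cite{AZ22} and \cite{ACC23}. The main new step is a comparison between different points of $S$. From sections of $L$ that vanish to high order at an arbitrary point, we produce as many sections that vanish to high order at a special point. No asymptotic estimate enters, so the comparison holds for every $L$.

\section{Preliminaries}

Let $S$ be a smooth del Pezzo surface of degree $d$, let $K=K_S$, and let $L$ be an ample divisor. The degree of a divisor $D$ is $-K\cdot D$. We write $W$ for $W_L$, and $r_+$ for $\max\{r,0\}$.

A basis is \emph{adapted} to a filtration if every member of the filtration is spanned by part of the basis. Any two filtrations of a finite-dimensional space have a common adapted basis. The maximum $W(v)$ is attained by the bases adapted to $v$. In particular, $W(E)=\sum_{j\geq1}h^0(\pi^*L-jE)$ for a curve $E$ on a smooth model $\pi\colon Y\to S$.

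By a \emph{monomial valuation} we mean one of the form $v=v_{\Gamma,p,t}$. We call $\Gamma$ its \emph{axis} and $t$ its \emph{weight}. If $t=\beta/\alpha$ in lowest terms, then $\alpha v=\ord_E$ with $A(E)=\alpha+\beta$. A smooth branch $Z$ at $p$ has $v(Z)=\min\{t,(Z\cdot\Gamma)_p\}$, and $v=v_{Z,p,t}$ if $v(Z)=t$. An ordinary cusp $Z$ has $v(Z)=\min\{2t,3\}$ if $\Gamma$ is tangent to it, and $v(Z)=2$ otherwise.

\begin{lemma}\label{lemma:monomial}
The number $c(L)$ is the supremum of $W(v)/(1+t)$ over all monomial valuations.
\end{lemma}

\begin{proof}
Let $c$ be this supremum. Clearly $c\leq c(L)$. For a basis $\{s_i\}$, put $D=\frac1c\sum\operatorname{div}(s_i)$. We must show that $(S,D)$ is log canonical. Letting $t\to\infty$ shows that the coefficients of $D$ are at most $1$.

Let $E$ be obtained by blowing up successive infinitely near points $p_1,\ldots,p_n$. Choose coordinates at $p_1$ such that $\{y=0\}$ passes through as many of these points as possible. Let $r$ be maximal such that the first $r$ blow-ups are toric in these coordinates. The $r$-th exceptional curve $E_r$ is monomial, with coprime weights $(\alpha,\beta)$. Hence $\ord_{E_r}(D)\leq\alpha+\beta$, that is, $E_r$ has coefficient at most $1$ in the log pull-back of $D$. This settles the case $r=n$.

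If $r<n$, then $p_{r+1}$ is the point of $E_r$ cut out by $y^\alpha=\lambda x^\beta$ for some $\lambda\ne0$. By the choice of $y$ this curve is singular, so $\alpha,\beta\geq2$. The strict transform of $D$ meets $E_r$ at $p_{r+1}$ with multiplicity at most $\ord_{E_r}(D)/(\alpha\beta)\leq1$.

We conclude by inversion of adjunction: if $Z$ is a smooth curve, $\Delta\geq0$ and $(\Delta\cdot Z)_q\leq1$, then $Z+\Delta$ is log canonical at $q$. This holds in every characteristic, by induction on the number of blow-ups. Indeed, the log pull-back under the blow-up of $q$ is $Z'+\mu E_q+\Delta'$ with $\mu=\Delta'\cdot E_q\leq1$, and $\mu E_q+\Delta'$ meets $Z'$ over $q$ with multiplicity $(\Delta\cdot Z)_q$.
\end{proof}

In the next three statements $v=v_{\Gamma,p,t}$.

\begin{lemma}\label{lemma:sequence}
Let $Z_1,\ldots,Z_r$ be irreducible curves, not necessarily distinct, each with exactly one branch at $p$. Put $D_i=Z_1+\cdots+Z_{i-1}$ and suppose that $H^0(L-D_{r+1})=0$. Let $O_i$ be the set of finite orders $(s\cdot Z_i)_p$ of sections $s\in H^0(L-D_i)$. Then
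\[W(v)\leq\sum_{i=1}^r\sum_{o\in O_i}\Big(v(D_i)+\frac{t\,o}{v(Z_i)}\Big).\]
\end{lemma}

\begin{proof}
For germs $f,g$ at $p$ we have
\begin{equation}\label{eq:bezout}
v(f)v(g)\leq t\,(f\cdot g)_p.
\end{equation}
To see this, write $t=\beta/\alpha$ and substitute $x=\xi^\alpha$, $y=\eta^\beta$. The intersection number is multiplied by $\alpha\beta$, while the multiplicities become $\alpha v(f)$ and $\alpha v(g)$.

Filter $H^0(L)$ by the subspaces $H^0(L-D_i)$, and refine by the order along $Z_i$ at $p$. This is a complete flag, with one step for each pair $(i,o)$. By \eqref{eq:bezout}, the summand for $(i,o)$ bounds $v$ on a section belonging to that step. Now use a basis adapted both to the flag and to $v$.
\end{proof}

When all the $Z_i$ equal one curve $Z$, we write $b(Z,p)=\sum_i\sum_{o\in O_i}o$.

\begin{corollary}\label{corollary:curve}
Let $Z$ be an irreducible curve with one branch at $p$. Put $k=v(Z)$ and $b=b(Z,p)$.
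\begin{enumerate}
\item We have $W(v)\leq kW(Z)+tb/k$.
\item If $v'=v_{\Gamma,p,t'}$ with $t'\leq t$ and $v'(Z)=k$, then $W(v)\leq W(v')+(t-t')b/k$.
\item Suppose that $Z$ is smooth at $p$ and $W(Z)\leq c$. If $b\leq c$, or if $\Gamma$ is tangent to $Z$ and $W(Z)+b\leq2c$, then $W(v)\leq c(1+t)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) is Lemma~\ref{lemma:sequence}. For (2), use the same basis and write its members as $s=z^js'$, where $z$ defines $Z$ and $s'$ has finite order $o$ on $Z$. Since $v\leq(t/t')v'$, inequality \eqref{eq:bezout} for $v'$ gives $v(s)-v'(s)\leq(t-t')o/k$.

The first case of (3) follows from $k+t/k\leq1+t$. In the second, either $k=t$ or $k\geq2$, and the bound in (1) equals $(W(Z)+b)+(k-1)W(Z)+(t-k)b/k$.
\end{proof}

\begin{lemma}\label{lemma:node}
Let $B$ be a reduced curve with a node at $p$, and suppose that $H^0(L-(r+1)B)=0$. Let $h_0,\ldots,h_r$ be positive integers with the following property. Whenever a section of $L-jB$ has order greater than $\lfloor h_j/2\rfloor$ on one branch at $p$, and greater than $\lfloor(h_j-1)/2\rfloor$ on the other, it vanishes on $B$. Put $a_B=\sum jh_j$ and $b_B=\sum\lfloor h_j^2/4\rfloor$. Then
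\[W(v)\leq(1+t)\max\{a_B+\tfrac12b_B,\ b_B\}.\]
\end{lemma}

\begin{proof}
Order the branches so that $v$ takes the values $k\in[1,t]$ and $1$ on them. Filter by multiples of $B$. Refine the $j$-th step by the orders $0,\ldots,\lfloor h_j/2\rfloor$ on the first branch, and then by the orders $1,\ldots,\lfloor(h_j-1)/2\rfloor$ on the second. As in Lemma~\ref{lemma:sequence},
\[W(v)\leq(1+k)a_B+tb_1/k+tb_2,\]
where the sums $b_1,b_2$ of these orders satisfy $b_1\geq b_2$ and $b_1+b_2=b_B$. The right side is convex in $k$. It equals $2a_B+tb_B$ for $k=1$, and $(1+t)a_B+b_1+tb_2$ for $k=t$.
\end{proof}

We now turn to linear systems.

\begin{proposition}[{\cite[Theorem~III.1]{H97}}]\label{proposition:harbourne}
Let $Y$ be a smooth projective rational surface with $|-K_Y|\neq\emptyset$, and let $M$ be nef. If $-K_Y\cdot M\geq1$, then $h^1(M)=0$. If $-K_Y\cdot M\geq2$, then $|M|$ is base point free.
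\end{proposition}

Suppose that $-K_Y$ is nef and $K_Y^2\geq2$. By the Hodge index theorem and parity, every nef $M\ne0$ has degree at least $2$, and so is base point free. Hence every effective $D$ can be written as $M+\Phi$, where $M$ is nef and the fixed part $\Phi$ consists of negative curves. A nef $M$ that is not big is a multiple of a \emph{conic class}, that is, of the fibre class of a $\PP^1$-fibration. Its sections come from $\PP^1$, so their orders along any branch form an arithmetic progression starting at $0$. If $M$ is nef and big, its members are numerically connected, and $H^1(\mathcal{O}_Y)=0$ gives
\begin{equation}\label{eq:vanishing}
H^1(K_Y+M)=0.
\end{equation}

A \emph{cubic class} on $S$ is the pull-back of a line under a birational morphism to $\PP^2$. We call the conic classes and the cubic classes \emph{generators}. When $d=3$, we also call $-K$ a generator. The following facts are standard.

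\begin{lemma}\label{lemma:standard}
Suppose that $3\leq d\leq7$.
\begin{enumerate}
\item Every nef divisor is a sum of generators.
\item A pseudo-effective divisor $D$ is linearly equivalent to an effective one. The fixed part of $|D|$ is $\sum_\ell(-D\cdot\ell)_+\ell$, and its components are disjoint.
\item For a line $\ell$, the class $R=-K-\ell$ is nef, with $R^2=d-3$ and $R\cdot\ell=2$. If $M$ is nef, then $H^0(M)\to H^0(M|_\ell)$ is onto, unless $d=3$ and $M$ is a positive multiple of $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
The lines generate the cone of curves. For (1), a nef $M$ is either pulled back from a del Pezzo surface of higher degree, or $M+K$ is nef. The assertion is clear in degrees $8$ and $9$, and $-K$ is a sum of generators, so induction applies.

For (2), two lines that meet have a nef sum. Hence the lines in the displayed sum are disjoint. Subtracting the sum from $D$ leaves a pseudo-effective divisor that is trivial on these lines, and this divisor is nef for the same reason.

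For (3), apply \eqref{eq:vanishing} to $M-\ell=K+(M+R)$.
\end{proof}

Let $v$ and $v^0$ be monomial valuations of the same weight $t$, possibly at different points. Blow up their successive centres until these become curves. We obtain $\pi\colon Y\to S$ and $Y^0\to S$, with exceptional curves $E_i$ and $E^0_i$. Up to a common factor, $\ord_{E_i}$ and $\ord_{E_i^0}$ are monomial of the same weight $t_i\leq\lceil t\rceil$, with the axes of $v$ and $v^0$ respectively.

\begin{lemma}\label{lemma:comparison}
Suppose that $C\in|-K|$ satisfies $\ord_{E_i}(C)\geq A(E_i)$ for all $i$. Suppose also that each component $Z$ of $C$ whose strict transform has $K_Y\cdot\widetilde Z\geq0$ is linearly equivalent to an effective divisor $Z^0$ with $\ord_{E_i^0}(Z^0)\geq\ord_{E_i}(Z)$ for all $i$. Then $W(v)\leq W(v^0)$.
\end{lemma}

\begin{proof}
Identify the Picard lattices of $Y$ and $Y^0$ by $E_i\mapsto E_i^0$. This preserves the canonical class. The divisor $\pi^*C-K_{Y/S}\in|-K_Y|$ is effective, with support $\pi^{-1}(C)$. Since $C$ is ample, this support meets every curve on $Y$. Since it carries a nef and big divisor, every non-zero nef divisor has positive anticanonical degree.

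Thus a negative curve on $Y$ is an $E_i$, one of the curves $\widetilde Z$ in the statement, or a $(-1)$-curve. Its class is effective on $Y^0$, by assumption or by Riemann--Roch.

Let $D$ be effective on $Y$. Subtracting negative curves that meet it negatively, we reach a nef $M$ with $h^0(Y,D)=h^0(Y,M)$. Proposition~\ref{proposition:harbourne} gives
\[h^0(Y,D)=\chi(M)\leq h^0(Y^0,M)\leq h^0(Y^0,D).\]
Apply this to $\pi^*L-jE$, where $E$ is the last exceptional curve, and sum over $j$.
\end{proof}

\section{Polarised del Pezzo surfaces}

This section proves Theorem~\ref{theorem:polarised}. We need two lemmas, whose proofs are given in the Appendix.

\begin{lemma}\label{lemma:line}
Suppose that $3\leq d\leq7$, and let $p$ be a point of a line $\ell$. Choose another line $\ell'$ that meets $\ell$, passing through $p$ if possible.
\begin{enumerate}
\item If $d\geq5$, then $b(\ell,p)\leq W(\ell')$.
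\item If $d=4$, then $W(\ell)+b(\ell,p)\leq W(E_{p_0})$, where $p_0=\ell\cap\ell'$.
\item If $d=3$, then $b(\ell,p)\leq W(E_{p_0})$, where $p_0=\ell'\cap\ell''$ and $\ell+\ell'+\ell''\sim-K$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lemma:cusp}
Suppose that $d=3$ and that $C\in|-K|$ is irreducible with a cusp at $p$. If $\ell$ is a line with $L\cdot\ell$ minimal, then $b(C,p)\leq3W(\ell)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{theorem:polarised}]
Let $c$ be the value claimed for $c(L)$. Clearly $c\leq c(L)$. By Lemma~\ref{lemma:monomial}, it remains to prove
\begin{equation}\label{eq:goal}
W(v)\leq c(1+t)\qquad\text{for every }v=v_{\Gamma,p,t}.
\end{equation}

On $\PP^2$, let $Z$ be a straight line through $p$. For $L=\mathcal{O}(n)$ we have $W(Z)=b(Z,p)=\binom{n+2}{3}$. For $d=8$, let $Z$ be the fibre through $p$ of a ruling, and let $Z'$ be a section of minimal self-intersection. The restriction of $|L-jZ|$ to $Z$ is a complete series plus a fixed multiple of $Z\cap Z'$. Hence $b(Z,p)\leq b(Z,Z\cap Z')$, and a basis of toric monomials shows that the latter is $W(Z')$. In both cases Corollary~\ref{corollary:curve}(3) gives \eqref{eq:goal}.

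From now on $3\leq d\leq7$. We have $W(\ell)\leq c$ for every line; for $d=3$ this follows by letting $t\to\infty$. We also have $W(E_{p_0})\leq2c$ for every vertex $p_0$; for $d\geq5$ this follows from Lemma~\ref{lemma:line}(1) and Corollary~\ref{corollary:curve}(3).

\medskip
\textbf{Step 1.} \emph{We have $W(E_p)\leq2c$ for every point $p$.}

If $p$ is not a vertex, choose a vertex $p_0$, lying on the line through $p$ if there is one. Take $C\in|-K|$ singular at $p$. An irreducible curve $Z$ with $\mult_pZ\geq\deg Z$ is a line through $p$. So Lemma~\ref{lemma:comparison}, with $t=1$ and $Z^0=Z$, gives $W(E_p)\leq W(E_{p_0})$.

\medskip
\textbf{Step 2.} \emph{Inequality \eqref{eq:goal} holds if $\Gamma$ is tangent to a line $\ell$ through $p$.}

For $d\geq4$, combine Lemma~\ref{lemma:line} with Corollary~\ref{corollary:curve}(3). Let $d=3$, and suppose first that $v=v_{\ell,p,t}$. If $p$ is a vertex, there is nothing to prove. Otherwise the member $Q$ of $|-K-\ell|$ through $p$ is a smooth conic. Let $Q^0$ be the member through $p_\ell$. For every weight $t'$,
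\[1\leq v_{\ell,p,t'}(Q)\leq\min\{t',2\}\leq v_{\ell,p_\ell,t'}(Q^0).\]
Lemma~\ref{lemma:comparison} with $C=\ell+Q$ gives $W(v)\leq W(v_{\ell,p_\ell,t})\leq c(1+t)$.

In the remaining case, $k=(\Gamma\cdot\ell)_p$ satisfies $2\leq k<t$, and $v_{\Gamma,p,k}=v_{\ell,p,k}$. Corollary~\ref{corollary:curve}(2) and Lemma~\ref{lemma:line}(3) give
\[W(v)\leq c(1+k)+(t-k)\frac{2c}{k}\leq c(1+t).\]

\medskip
\textbf{Step 3.} \emph{Inequality \eqref{eq:goal} holds if $d=3$, an irreducible $C\in|-K|$ has a cusp at $p$, and $\Gamma$ is tangent to it.}

Take any line $\ell$, and let $Q^0$ be as above. For $1\leq t'\leq2$,
\[1+t'\leq v_{\Gamma,p,t'}(C)=\min\{2t',3\}\leq v_{\ell,p_\ell,t'}(\ell+Q^0).\]
So Lemma~\ref{lemma:comparison} proves \eqref{eq:goal} for $t\leq2$. For $t>2$, Corollary~\ref{corollary:curve}(2) and Lemma~\ref{lemma:cusp} give $W(v)\leq3c+(t-2)c$.

\medskip
\textbf{Step 4.} \emph{Inequality \eqref{eq:goal} holds in all other cases.}

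Let $\pi\colon Y\to S$ be the blow-up of $p$, let $E=E_p$, and let $q\in E$ be the direction of $\Gamma$. Then $-K_Y$ is nef and $K_Y^2\geq2$. For each $j$ such that
\[h_j=h^0(\pi^*L-jE)-h^0(\pi^*L-(j+1)E)\]
is positive, write $\pi^*L-jE=M_j+\Phi_j$ with fixed part $\Phi_j\not\supset E$. Put $e_j=M_j\cdot E$ and $n_j=(\Phi_j\cdot E)_q$.

A section of multiplicity $j$ whose leading form has order $o$ at $q$ contains the monomial $x^{j-o}y^o$. Filter $H^0(L)$ by the pairs $(j,o)$, and let $\sigma$ be the sum of the $o$ over all steps. A basis adapted to this flag and to $v$ gives
\[W(v)\leq W(E)+(t-1)\sigma.\]
By Step~1, it suffices to show that $\sigma\leq c$.

\medskip
\textbf{Claim.} If $M$ is nef on $Y$ and $e=M\cdot E$, then the set $O$ of orders at $q$ of the sections of $M$ restricted to $E$ has mean at most $e/2$.
\medskip

We have $0\in O\subset[0,e]$. If $M$ is not big, then $O$ is an arithmetic progression, and the claim follows. So assume that $M$ is big and $e\geq1$.

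Suppose that $p$ is an Eckardt point. Let $T$ be the tree formed by $E$ and the strict transforms of the three lines. Then $M-T\sim K_Y+(M+E)$, and $M+E$ is nef and big. Every section of $M|_E$ extends to $T$, and hence to $Y$ by \eqref{eq:vanishing}. Thus $O=\{0,\ldots,e\}$.

Otherwise there is $C\in|-K|$ with $\mult_pC=2$ and $r=(\widetilde C\cdot E)_q\leq1$. For $d=3$, take the tangent plane section. Its tangent cone is a double line only at a cusp or a tacnode, and those directions were treated in Steps~2 and~3. For $d\geq4$, the surface is an intersection of quadrics and does not contain the embedded tangent line of $\Gamma$. It therefore meets that line in a scheme of length $2$, so the quadratic term of some hyperplane section singular at $p$ does not vanish at $q$.

A section of $M|_E$ that vanishes on the scheme $\widetilde C\cap E$ extends by zero to $\widetilde C+E\in|-K_Y|$, and then to $Y$ by \eqref{eq:vanishing}. Hence $O$ contains $0$ and $r,\ldots,r+e-2$. Every integer of $[0,e]$ missing from $O$ is therefore at least $e/2$. This proves the claim.

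\medskip
The claim gives
\begin{equation}\label{eq:sigma}
2\sigma\leq\sum_jh_j(e_j+2n_j).
\end{equation}
The $(-2)$-curves on $Y$ come from lines through $p$, so they miss $q$. Two $(-1)$-curves through $q$ have a nef sum, which moves, so they cannot both lie in one $\Phi_j$. The support of $\Phi_j$ grows with $j$. Consequently at most one curve $\widetilde Z$ through $q$ occurs in the divisors $\Phi_j$, and it is a $(-1)$-curve.

The Hodge index theorem gives $(\widetilde Z+E)^2\leq4/(d-1)$. So either $\widetilde Z\cdot E=1$ and $Z=\pi(\widetilde Z)$ is a smooth conic, or $d=3$ and $Z$ is the tangent plane section at $p$. In the latter case $Z$ is nodal, because the cuspidal direction has been excluded. In both cases $\widetilde Z$ is transversal to $E$ at $q$, so its coefficient in $\Phi_j$ is $n_j$.

Choose $Z^0\sim Z$ singular at a vertex $p_0$, namely a reducible conic or a union of three coplanar lines. If there is no curve $\widetilde Z$, let $p_0$ be any vertex. Write $M_j=\pi^*\overline M_j-e_jE$. By Riemann--Roch on the blow-up of $p_0$, the sections of $\overline M_j$ of multiplicity at least $e_j$ at $p_0$ form a space of dimension at least
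\[\chi(M_j)=h^0(M_j)=\sum_{i\geq j}h_i.\]
Multiply them by an equation of $\pi_*\Phi_j-n_jZ+n_jZ^0$. We obtain sections of $L$ of multiplicity at least $e_j+2n_j$ at $p_0$. Starting with the largest $j$, we can choose $h_j$ of them for each $j$ so that together they form a basis. By \eqref{eq:sigma}, $2\sigma\leq W(E_{p_0})\leq2c$.
\end{proof}

\begin{corollary}\label{corollary:explicit}
Suppose that $4\leq d\leq7$ and let $\ell$ be a line. Let $\tau$ be the integral part of the minimum of $(L\cdot G)/(\ell\cdot G)$ over the generators $G$ with $\ell\cdot G>0$. Put
\[h_j=1+L\cdot\ell+j-\sum_{\ell'\cdot\ell=1}(j-L\cdot\ell')_+ .\]
Then $W(\ell)=\sum_{j=0}^\tau jh_j$. If $d=4$ and $p=\ell\cap\ell'$, then
\[W(E_p)=\sum_{j=0}^\tau h_j\Big(j+(j-L\cdot\ell')_++\frac{h_j-1}{2}\Big).\]
In particular, $\delta(S,L)$ is rational.
\end{corollary}

\begin{proof}
By Lemma~\ref{lemma:standard}, $|L-j\ell|$ is non-empty exactly for $j\leq\tau$. For $0\leq j\leq\tau$, its moving part cuts out on $\ell$ the complete series of degree $h_j-1$. For $d=4$, Lemma~\ref{lemma:line}(2) and Corollary~\ref{corollary:curve}(1) give $W(E_p)=W(\ell)+b(\ell,p)$. This proves the formulas. Applied to $mL$ and divided by $m^3$, the sums converge to integrals of piecewise polynomial functions with rational data.
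\end{proof}

\begin{remark}\label{remark:cubic}
For $d=3$, the proof of Lemma~\ref{lemma:comparison} computes $W(v_{\ell,p,t})$ by subtracting negative curves and applying Riemann--Roch. The same proof compares valuations on two cubic surfaces with identified Picard lattices. For the pairs $(\ell,p)$ in Theorem~\ref{theorem:polarised}, this number thus depends only on $t$ and on the classes of $L$, $\ell$ and the lines through $p$. Choosing $p_\ell$ to be an Eckardt point when possible, we see that $\delta_m(S,L)$ depends only on $m$, the class of $L$, and which triples of lines are concurrent.
\end{remark}

\section{K-stable del Pezzo surfaces}

From now on $L=-mK$, so that $h^0(L)=\frac d2m(m+1)+1$. By \eqref{eq:c}, the first statement of Main Theorem is equivalent to the five theorems of this section. Put
\[a=\sum_{j\geq1}h^0(L+jK)=d\binom{m+1}{3}+m.\]
When a curve is subtracted $j$ times from $L$, we write $n=m-j$. As before, $v=v_{\Gamma,p,t}$.

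We begin with estimates common to $d=1$ and $d=2$. A member $C$ of $|-K|$ is either an integral curve of arithmetic genus one or, for $d=2$, a sum of two lines with $\ell\cdot\ell'=2$. Let $p\in C$.

\medskip
\emph{Smooth points.} Suppose that $C$ is irreducible and smooth at $p$. By Riemann--Roch, a complete series of degree $e\geq1$ on $C$ has orders $0,\ldots,e-2$ at $p$, together with one of $e-1$ and $e$. Hence
\begin{equation}\label{eq:smooth}
W(C)=a,\qquad b(C,p)\leq\sum_{n=1}^m\Big(\binom{dn}{2}+1\Big).
\end{equation}

\emph{Nodes.} If $p$ is a node of $C$, then Lemma~\ref{lemma:node} applies with $h_j=dn$ for $j<m$ and $h_m=1$. For irreducible $C$ this is a degree count. For $C=\ell+\ell'$, a section of $-nK$ of order greater than $n$ on $\ell$ vanishes on $\ell$. It then has a second zero on $\ell'$, so it vanishes on $\ell'$ if its order there at $p$ is at least $n$. The number $b_C=\sum_{n=1}^m\lfloor d^2n^2/4\rfloor$ equals
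\[\tfrac1{24}(2m^3+3m^2-2m-3\epsilon)\ \text{ for }d=1,\qquad\tfrac16(2m^3+3m^2+m)\ \text{ for }d=2.\]
In both cases $b_C\leq2a$. Therefore
\begin{equation}\label{eq:node}
W(v)\leq c_{\rm node}(1+t),\qquad c_{\rm node}=a+\tfrac12b_C.
\end{equation}

\emph{Cusps.} If $p$ is a cusp of $C$, the orders of the sections of $-nK$ are $0,2,3,\ldots,dn$. So $b=b(C,p)$ equals
\[\tfrac16(m^3+3m^2-4m)\ \text{ for }d=1,\qquad\tfrac16(4m^3+9m^2-m)\ \text{ for }d=2.\]
In both cases $b\leq4a$. Hence $c_{\rm cusp}=\frac15(6a+b)$ satisfies $b/2\leq c_{\rm cusp}\leq2a$.

If $\Gamma$ is tangent to $C$, Corollary~\ref{corollary:curve}(1) bounds $W(v)$ by $2at+b/2$ for $t\leq\frac32$, and by $3a+bt/3$ for $t\geq\frac32$. Both bounds equal $\frac52c_{\rm cusp}$ at $t=\frac32$. If $\Gamma$ is not tangent to $C$, the bound is $2a+bt/2$, which agrees with the first one at $t=1$. Comparing slopes gives
\begin{equation}\label{eq:cusp}
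W(v)\leq c_{\rm cusp}(1+t).
\end{equation}

\emph{Extremal bases.} The surface $S$ is a sextic in $\PP(1,1,2,3)$ or a quartic in $\PP(1,1,1,2)$ (\cite[III.3.5]{K96}). Call the coordinates $w,z,x,y$; the equation contains $y^2$. If $p$ is a singular point of $C$, we may assume that $C=\{z=0\}$ and $p=[1:0:0:0]$. Then $x,y$ are local coordinates at $p$. If the tangent cone of $C$ is a double line, we may assume that it is $y^2=0$, after adding a multiple of $wx$ to $y$. Let $v_t$ be the valuation of weight $t$ with axis $\{y=0\}$.

The monomials of degree $m$ not divisible by $y^2$ form a basis of $H^0(L)$, and their exponents of $z$ add up to $a$. Those with $z$-exponent $j$ correspond to the monomials $x^i$ and $x^iy$ of degree at most $n$. We read off three lower bounds.
\begin{itemize}
\item At a cusp, $2v_{3/2}(z)=6$, and $2v_{3/2}$ takes the values $0,2,3,\ldots,dn$ on these monomials. So \eqref{eq:cusp} is an equality for $v_{3/2}$.
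\item At a node with $d=1$, we have $v_1(z)=2$, and the values are $\lfloor i/2\rfloor$ for $i=0,2,3,\ldots,n$. Their sum is $\lfloor n^2/4\rfloor$. So \eqref{eq:node} is an equality for $v_1$.
\item At a tacnode with $d=2$, we have $v_2(z)=4$, and the values are $0,\ldots,n$ and $2,\ldots,n$. So
\begin{equation}\label{eq:tacnode}
W(v_2)\geq\tfrac13(5m^3+3m^2+7m).
\end{equation}
\end{itemize}

\begin{theorem}
Let $d=1$. If $|-K|$ has a cuspidal member, then $c(L)=\frac1{30}(7m^3+3m^2+26m)$. Otherwise $c(L)=\frac1{48}(10m^3+3m^2+38m-3\epsilon)$.
\end{theorem}

\begin{proof}
The two numbers are $c_{\rm cusp}$ and $c_{\rm node}$, and $c_{\rm cusp}\geq c_{\rm node}\geq a$. Every point $p$ lies on some $C\in|-K|$. If $C$ is smooth at $p$, then $b(C,p)\leq a$ by \eqref{eq:smooth}, so $W(v)\leq a(1+t)$ by Corollary~\ref{corollary:curve}(3). Otherwise \eqref{eq:node} or \eqref{eq:cusp} applies, and each of them is attained.

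Finally, a singular member exists. Indeed, the blow-up of the base point of $|-K|$ has \'etale Euler number $12$, whereas a smooth genus one fibration over $\PP^1$ has Euler number $0$.
\end{proof}

\begin{theorem}
Let $d=2$. If $|-K|$ has a tacnodal member, then $c(L)=\frac19(5m^3+3m^2+7m)$. Otherwise $c(L)=\frac1{30}(16m^3+9m^2+23m)$.
\end{theorem}

\begin{proof}
Call the first number $c_{\rm tac}$; the second is $c_{\rm cusp}$. Comparing coefficients gives
\[c_{\rm tac}\geq c_{\rm cusp}\geq c_{\rm node}=\tfrac14(2m^3+m^2+3m)\geq a.\]

We first show that some member of $|-K|$ has a cusp or a tacnode. The pairs $(p,C)$ with $C$ singular at $p$ form a non-empty closed subset of $S\times|-K|$, locally given by three equations. This subset contains a complete curve, which is finite over $|-K|\cong\PP^2$. The discriminant of the quadratic term of $C$ at $p$ is a section of the pull-back of $\mathcal{O}_{\PP^2}(2)$ to that curve, so it has a zero.

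The extremal bases now give the required lower bounds. For the upper bounds, \eqref{eq:node} and \eqref{eq:cusp} leave two cases.

\medskip
\emph{Case 1. No member of $|-K|$ is singular at $p$.}
\medskip

Some member $C$ through $p$ is tangent to $\Gamma$. If $C$ is irreducible, then \eqref{eq:smooth} gives
\[W(C)+b(C,p)\leq m^3+\tfrac12m^2+\tfrac32m\leq2c_{\rm cusp}.\]

Suppose that $C=\ell+\ell'$ with $p\in\ell\setminus\ell'$. We have $L-j\ell\sim n\ell+m\ell'$, which has no sections for $n<0$. If $2n>m$, the orders on $\ell$ lie in $[0,m+j]$. If $0\leq2n\leq m$, then $(m-2n)\ell'$ is fixed. The remaining divisor $n(\ell+2\ell')$ is pulled back from the cubic surface obtained by contracting $\ell'$, on which $\ell$ becomes an integral anticanonical curve. So for $n\geq1$ there are $3n$ orders, with sum at most $\binom{3n}{2}+1$. For $n=0$ the only order is $0$. Summing, we get
\begin{align*}
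W(\ell)&\leq\tfrac1{24}(10m^3+3m^2+14m-3\epsilon)\leq c_{\rm cusp},\\
W(\ell)+b(\ell,p)&\leq m^3+\tfrac12(m^2-\epsilon)+m\leq2c_{\rm cusp}.
\end{align*}
For either type of $C$, Corollary~\ref{corollary:curve}(3) gives $W(v)\leq c_{\rm cusp}(1+t)$.

\medskip
\emph{Case 2. A member $\ell+\ell'$ has a tacnode at $p$.}
\medskip

Assume that $v(\ell)\leq v(\ell')$, and apply Lemma~\ref{lemma:sequence} to the sequence $\ell,\ell',\ell,\ell',\ldots,\ell$ of length $2m+1$. The degree of $-nK$ on $\ell$ is $n$, and the degree of $-nK-\ell$ on $\ell'$ is $n-2$. Hence
\[W(v)\leq a_1v(\ell)+a\,v(\ell')+\frac{t}{v(\ell)}\binom{m+2}{3}+\frac{t}{v(\ell')}\binom m3,\qquad a_1=a+\binom m2.\]
Note that $\binom{m+2}{3}+\binom m3=a$ and $3c_{\rm tac}=2a_1+3a$. In particular, $\frac32a\leq c_{\rm tac}\leq a_1+a$.

Suppose that $\Gamma$ is tangent to $\ell$. For $t\leq2$ the bound is $(a_1+a)t+a$. For $t\geq2$ we have $2=v(\ell)\leq v(\ell')\leq t$, and the bound is at most $2a_1+\frac32at$. Both expressions equal $3c_{\rm tac}$ at $t=2$. If $\Gamma$ is not tangent to $\ell$, the bound is $a_1+a+at$, which agrees with the first expression at $t=1$. Comparing slopes gives $W(v)\leq c_{\rm tac}(1+t)$.
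\end{proof}

\begin{theorem}
Let $d=3$. If $S$ has an Eckardt point, then $c(L)=\frac14(4m^3+3m^2+3m)$. Otherwise $c(L)=\frac1{18}(17m^3+12m^2+13m)$.
\end{theorem}

\begin{proof}
Call these numbers $c_{\rm Eck}$ and $c_{\rm tac}$. Then $c_{\rm Eck}\geq c_{\rm tac}$. By Theorem~\ref{theorem:polarised}, we need only consider $v=v_{\ell,p,t}$, where $p$ is a vertex or $p=p_\ell$. Let $C$ be the tangent plane section at $p$.

\medskip
\emph{Case 1. The curve $C=\ell+\ell'+\ell''$ is a triangle and $p=\ell\cap\ell'$.}
\medskip

Put $B=\ell+\ell'$, so that $L-jB\sim nB+m\ell''$. We apply Lemma~\ref{lemma:node} with
\[h_j=2m+1\ \text{ if }2n>m,\qquad h_j=4n\ \text{ if }0<2n\leq m,\qquad h_m=1.\]
In the first range, the degrees on $\ell$ and $\ell'$ equal $m$. For $2n\leq m$, we remove the fixed curve $(m-2n)\ell''$, after which the degrees on $\ell,\ell',\ell''$ are $2n,2n,0$. A section that vanishes on $\ell$ then vanishes on $\ell''$, and so has a zero on $\ell'$ away from $p$. This verifies the hypothesis. Summation gives
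\[a_B=\tfrac1{24}(14m^3+3m^2+10m-3\epsilon),\qquad b_B=\tfrac13(2m^3+3m^2+m).\]
Thus $a_B+\frac12b_B\leq\frac1{24}(22m^3+15m^2+14m)\leq c_{\rm tac}$, and $c_{\rm tac}-b_B=\frac m{18}(5m^2-6m+7)>0$. Hence $W(v)\leq c_{\rm tac}(1+t)$.

\medskip
\emph{Case 2. We have $C=\ell+Q$ with $(\ell\cdot Q)_p=2$.}
\medskip

This case always occurs, at $p=p_\ell$. By Lemma~\ref{lemma:standard}(3), the orders of the sections of $L-j\ell$ on $\ell$ are $0,\ldots,m+j$ for $j<m$. For $j=m$ they are $0,2,\ldots,2m$. Therefore
\[W(\ell)=\tfrac16(5m^3+3m^2+4m),\qquad b=b(\ell,p)=\tfrac16(7m^3+6m^2+5m).\]
Note that $W(\ell)\leq b$, $W(\ell)+b=2c_{\rm Eck}$ and $2W(\ell)+b=3c_{\rm tac}$. The bound $W(v)\leq tW(\ell)+b$ thus gives $W(v)\leq c_{\rm Eck}(1+t)$ for all $t$, and $W(v)\leq c_{\rm tac}(1+t)$ for $t\geq2$.

Suppose that $p$ is not an Eckardt point and $t\leq2$. Then $Q$ is a smooth conic and $v(\ell)=v(Q)=t$. Apply Lemma~\ref{lemma:sequence} to the sequence $\ell,Q,\ell,Q,\ldots,\ell$ of length $2m+1$. The successive degrees are $n$ and $2n-2$, so
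\[W(v)\leq(m^3+m^2+m)t+\tfrac16(5m^3+m).\]
The right side equals $3c_{\rm tac}$ at $t=2$ and has slope at least $c_{\rm tac}$. So it is at most $c_{\rm tac}(1+t)$.

It remains to show that the bounds are attained. Choose coordinates $[w:x:y:z]$ with $p=[1:0:0:0]$, such that $C$ is given in the plane $z=0$ by $xy(x+y)$ or by $y(wy-x^2)$. The monomials of degree $m$ not divisible by $x^2y$ form a basis of $H^0(L)$. Take $t=1$ in the first case and $t=2$ in the second. Then $v$ takes the values $(0,1,1,3)$, respectively $(0,1,2,4)$, on the coordinates. Since $\binom{m+3}{4}-\binom m4=a$, its sum over the basis is
\[5a-3\binom m3=2c_{\rm Eck},\qquad\text{respectively}\qquad7a-4\binom m3=3c_{\rm tac}.\qedhere\]
\end{proof}

\begin{theorem}
Let $d=4$. Then $c(L)=\frac14(6m^3+5m^2+3m)$.
\end{theorem}

\begin{proof}
In Corollary~\ref{corollary:explicit}, every line has $\tau=\lfloor3m/2\rfloor$ and $h_j=1+m+j-5(j-m)_+$. The $h_j$ with $j>m$ add up to $\binom m2$, and each is multiplied by $2m$ in the formula for $W(E_p)$. So for a vertex $p=\ell\cap\ell'$,
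\[W(E_p)=\sum_{j=0}^m\frac{(m+j+1)(m+3j)}{2}+2m\binom m2=\frac{6m^3+5m^2+3m}{2}.\]
A basis adapted to both lines shows that $W(E_p)\geq W(\ell)+W(\ell')=2W(\ell)$. Now apply Theorem~\ref{theorem:polarised}.
\end{proof}

\begin{theorem}
Let $d=5$. Then $c(L)=\frac16(13m^3+12m^2+5m)$.
\end{theorem}

\begin{proof}
In Corollary~\ref{corollary:explicit}, every line has $\tau=2m$ and $h_j=1+m+j-3(j-m)_+$. The stated number is $\sum jh_j$, and Theorem~\ref{theorem:polarised} applies.
\end{proof}

\section{K-semistable del Pezzo surfaces}

For a curve $Z$, put $h_j=h^0(L-jZ)-h^0(L-(j+1)Z)$, so that $W(Z)=\sum jh_j$.

\begin{theorem}
If $S$ is $\PP^2$, $\PP^1\times\PP^1$ or has degree $6$, then $\delta_m(S)=1$.
\end{theorem}

\begin{proof}
A straight line in $\PP^2$ has $h_j=3m+1-j$ for $0\leq j\leq3m$. A fibre of $\PP^1\times\PP^1$ has $h_j=2m+1$ for $0\leq j\leq2m$. A line on the surface of degree $6$ has $h_j=2m+1-|j-m|$ for $0\leq j\leq2m$. In each case $\sum jh_j=m\sum h_j$, so $c(L)=m\,h^0(L)$ by Theorem~\ref{theorem:polarised}.
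\end{proof}

\section{Non-K-semistable del Pezzo surfaces}

The two values in the last statement of Main Theorem appear in \cite{PW18} as upper bounds. Theorem~\ref{theorem:polarised} shows that they are exact.

On $\FF_1$ we have $h^0(L)=(2m+1)^2$. The $(-1)$-curve has $h_j=m+1+j$ for $0\leq j\leq2m$, which gives $W=\frac13m(2m+1)(7m+4)$. A fibre has $h_j=\min\{2m+1,3m+1-j\}$ for $0\leq j\leq3m$, which gives the smaller value $\frac16(26m^3+27m^2+7m)$. The remaining invariant curve is linearly equivalent to the sum of these two, so its value is no larger. Hence
\[\delta_m(\FF_1)=\frac{6m+3}{7m+4}.\]

For $d=7$, the three lines form a chain. The middle line has $h_j=1+m+j-2(j-m)_+$ for $0\leq j\leq3m$, which gives $W=\frac16(25m^3+27m^2+8m)$. An end line has $h_j=1+m+\min\{j,m\}$ for $0\leq j\leq2m$, which gives the smaller value $\frac16(23m^3+24m^2+7m)$. Hence
\[\delta_m(S)=\frac{21m^2+21m+6}{25m^2+27m+8}.\]
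Main Theorem is now proved.

\section*{Appendix}

\begin{proof}[Proof of Lemma~\ref{lemma:line}]
Put $u=\ord_{\ell'}$ if $d\geq5$, and $u=\mult_{p_0}$ if $d\leq4$. Put $R=-K-\ell$.

\medskip
\textbf{Claim 1.} Every generator $G$ has a member $G^0\not\supset\ell$ with $u(G^0)\geq G\cdot\ell$. Moreover, $G\cdot\ell\leq2$, with strict inequality if $d\geq5$.
\medskip

We have $G\cdot\ell=\deg G-G\cdot R$. By the Hodge index theorem this is at most $2$. Equality holds only if $d\leq4$ and $G=R$, or if $d=3$ and $G-R$ is a line disjoint from $\ell$. In these cases it suffices to find $R^0$. For $d=3$, take $\ell'+\ell''$. For $d=4$, add to $\ell'$ the member of the conic class $R-\ell'$ through $p_0$.

The case $G\cdot\ell=0$ is trivial, so let $G\cdot\ell=1$. Then $|G|$ cuts out a pencil on $\ell$. If $d\leq4$, passing through $p_0$ is one linear condition, and the claim follows. Let $d\geq5$. If $G$ is a conic class, then $(G+\ell+\ell')^2\leq16/d<4$ forces $G\cdot\ell'=0$, and we take the fibre containing $\ell'$. If $G$ is a cubic class, the corresponding morphism to $\PP^2$ maps $\ell'$ into a straight line other than the image of $\ell$. We take the pull-back of that line.

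\medskip
\textbf{Claim 2.} Let $M$ be nef, and let $O$ be the set of orders at $p$ of its sections restricted to $\ell$. For every integer $r\geq0$, the sections of $M$ with $u\geq r$ restrict on $\ell$ to a space of dimension at least $\#\{o\in O\mid o\geq r\}$.
\medskip

If $d=3$ and $M=nR$, then $O$ is an arithmetic progression with $n+1$ terms and difference at most $2$. Use the divisors $iR^0+(n-i)R^1$, where $R^1$ is another member of $|R|$.

Otherwise $O=\{0,\ldots,e\}$ with $e=M\cdot\ell$, by Lemma~\ref{lemma:standard}(3). Let $r\leq e$. Write $M$ as an ordered sum of generators, the last of which differs from $R$ if $d=3$. By Claim~1, some initial partial sum $M''$ has $M''\cdot\ell\in\{r-1,r\}$, and we can arrange $M''\cdot\ell=r$ if $d\geq5$.

The remaining sum $M'=M-M''$ cuts out a complete series on $\ell$. Take all its sections if $M''\cdot\ell=r$, and those vanishing at $p_0$ if $M''\cdot\ell=r-1$. They restrict to a space of dimension at least $e+1-r$. Multiplying them by equations of the divisors $G^0$, for the summands $G$ of $M''$, proves the claim.

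\medskip
Now write $L-j\ell=M_j+\Phi_j$ with fixed part $\Phi_j$. This fixed part consists of lines other than $\ell$. Such a line through $p$ can only be $\ell'$, or possibly $\ell''$ when $d=3$. Hence $(\Phi_j\cdot\ell)_p\leq u(\Phi_j)$.

By Claim~2, we can choose one section of $M_j$ with $u\geq o$ for each order $o$, so that the restrictions to $\ell$ are independent. Multiply these sections by an equation of $j\ell+\Phi_j$, and let $j$ vary. The result is a basis of $H^0(L)$, which shows that
\[W(u)\geq u(\ell)W(\ell)+b(\ell,p).\]
This gives all three statements.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:cusp}]
Let $\rho(D)=h^0(D)-h^0(D-C)$ be the dimension of the restriction of $H^0(D)$ to $C$. Considering orders at a smooth point of $C$, we see that
\[\rho(D+D')\geq\rho(D)+\rho(D')-1\]
whenever $\rho(D)$ and $\rho(D')$ are positive. If $D$ is a conic class, or is nef and big, then $\rho(D)=\deg D$; in the second case this follows from \eqref{eq:vanishing}. We also have
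\[W(\ell)=\sum_{j\geq0}\sum_{r\geq1}\rho(L-jC-r\ell).\]

Write $L-jC=M+\Phi$ with fixed part $\Phi$. No line passes through $p$, so $\Phi$ does not affect orders at $p$. Let $\beta$ be the sum of the orders at $p$ of the sections of $M$ on $C$. It suffices to prove that
\[\beta\leq3\sum_{r\geq1}\rho(M-r\ell).\]

The line $\ell$ minimises the intersection number with $M$. This is clear if $\Phi=0$. Otherwise $\ell\subset\Phi$ and $M\cdot\ell=0$, by Lemma~\ref{lemma:standard}(2). Hence $M+(M\cdot\ell)K$ is nef and trivial on $\ell$. We can therefore write $M=G_1+\cdots+G_n$, where each $G_i$ is $-K$ or a generator with $G_i\cdot\ell=0$. The class $G_i-\ell$ is a line if $\deg G_i=2$, and a conic class if $\deg G_i=3$. In both cases $\rho(G_i-\ell)=\deg G_i-1$.

If $M$ is not big, then $M=nG$ for a conic class $G$. The orders are $0,2,\ldots,2n$, while $\rho(M-r\ell)\geq n-r+1$ for $r\leq n$. The required inequality follows.

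Suppose that $M$ is big, of degree $h$. The orders are $0,2,3,\ldots,h$, so $2\beta=h^2+h-2$. Order the summands so that the last one is big, or else the last two are distinct. Then for $r<n$ the sum $G_{r+1}+\cdots+G_n$ is big or is a conic class. The decomposition
\[M-r\ell=\sum_{i\leq r}(G_i-\ell)+\sum_{i>r}G_i\]
gives $\rho(M-r\ell)\geq h-2r$ for $r<n$, and $\rho(M-n\ell)\geq h-2n+1$. Consequently
\[6\sum_{r\geq1}\rho(M-r\ell)-2\beta\geq6n(h-n-1)+8-h^2-h.\]
The right side is concave in $n$, and $h/3\leq n\leq h/2$. Its values at the two endpoints are $\frac13(h^2-9h+24)$ and $\frac12(h-4)^2$. Both are non-negative.
\end{proof}

\end{document}
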